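\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newtheorem{assumption}{\sc Assumption}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bTh}{{\mathbf \Theta}}
\newcommand{\bPhi}{{\mathbf \Phi}}

\begin{document}

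\title{\bf Uniformly Self-Justified Equilibria\\ with Stationary Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a uniformly self-justified equilibrium (USJE), as defined by Kubler and Scheidegger, forecasts minimize the largest error over a set of temporary equilibria. This set may contain outcomes that the economy never reaches. We prove the existence of a USJE in which, at every date, forecasts minimize the largest error over exactly those outcomes that can occur at that date. Temporary equilibria need not be unique, and no noise is added to the law of motion. Besides compactness, convexity and continuity, we require only that each period's equilibrium conditions can be written as a Kakutani fixed-point problem. The result applies to stochastic exchange economies with overlapping generations. We also show that it cannot be strengthened to the ergodic set: in an economy with three generations and logarithmic utility, no forecast is even approximately optimal on the support of a stationary distribution that it induces, or on the outcomes that follow a single initial state.
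\end{abstract}

\clearpage

\section{Introduction}
\label{sec:intro}

Recursive rational expectations equilibria can fail to exist in economies with heterogeneous agents and incomplete markets \citep{KSch02}. \citet{KS23}, henceforth KS, propose the uniformly self-justified equilibrium (USJE) as an alternative.\footnote{Numbered statements of KS refer to the version of December 2021, arXiv:2112.14054.} Markets clear in each period and agents optimize, given forecasts from a finite-dimensional class. The forecasts are best uniform approximations to a finite list of temporary equilibria, which we call reference points, and realized errors never exceed the largest error at these points. The main theorem of KS states that a USJE exists.

That theorem leaves open whether forecasts can be justified by what happens in the economy. Its proof fits them on the whole state space. They may therefore be determined by wealth distributions that trade never produces. KS point out, after their Definition~1, that the resulting forecasts need not be best approximations to the realized variables. One cannot simply discard the irrelevant states, because this changes the best forecast and hence the set of relevant states.

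This paper makes three contributions. First, we prove the existence of a \emph{USJE with stationary support} (Theorem~\ref{thm:main}). It consists of a forecast and a compact set of temporary equilibria such that the forecast is a best uniform approximation on the set, and the set reproduces itself exactly from one period to the next. There is then a Markov equilibrium process along which the forecast minimizes the maximal realized error at every date, and each reference point has positive probability at every date (Corollary~\ref{cor:path}). The abstract theorem of KS assumes that all discretized versions of the problem have a solution. We use instead the one-period fixed-point property on which their verification of this assumption is based, and we show that their assumptions alone do not give our conclusion.

Second, we derive our assumptions from fundamentals in exchange economies with overlapping generations (OLG), Lucas trees and collateral constraints (Theorem~\ref{thm:olg}).

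Third, we settle the natural stronger question. One would like forecasts to be optimal on the ergodic set, or on the outcomes that follow one initial state, since these are what a simulation explores. Both statements are false, even approximately, and even in an OLG economy with one tree and logarithmic utility (Theorem~\ref{thm:no}). Thus the support of the equilibrium distribution can be made stationary, whereas the distribution itself in general cannot.

The idea of the existence proof is to treat the set of realized states as an unknown and to solve for it jointly with the forecasts. If temporary equilibria were unique, one could use the theorem of \citet{Woj39} that the nonempty compact subsets of a locally connected continuum form an absolute retract; \citet{RS01} use the fixed-point index on such spaces to study invariant sets of continuous maps. Multiplicity creates a new difficulty. Each state in the set needs its own choice of a temporary equilibrium, and states merge and split as the set moves. We show that these choices can be counted consistently modulo two. When several states merge, the selections under which they disagree cancel, because the number of surjections onto a set with at least two elements is even. This allows us to apply the fixed-point theorem for weighted maps of \citet{Darbo58,Darbo61}.

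Apart from KS, the closest existence results concern forecasts that minimize an average loss. \citet{KS25} give sufficient conditions for the existence of self-justified equilibria with mean-squared error. \citet{EP16,EP21}, \citet{ADGK22} and \citet{Molavi19} prove existence when beliefs minimize a Kullback--Leibler divergence, and \citet{DGMM94} construct ergodic equilibria under rational expectations. Arguments based on invariant distributions do not carry over to our problem. The average of a continuous loss is continuous in the distribution of outcomes, but the maximal error depends on the support, which can jump. Such jumps are studied for set-valued dynamical systems by \citet{LRR15}, and they drive our counterexample.

Section~\ref{sec:model} describes the abstract economy and proves the existence theorem. Section~\ref{sec:olg} treats OLG economies and contains the counterexample. Section~\ref{sec:con} concludes.

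\section{A general dynamic Markovian economy}
\label{sec:model}

Dates are $t=0,1,\ldots$, and shocks follow a Markov chain with transition probabilities $\pi(z'|z)$ on a finite set $\bZ$. We assume throughout that every shock has a predecessor: for each $z'$ there is a $z$ with $\pi(z'|z)>0$.

\subsection{An abstract economy}

We use the framework of KS, which builds on \citet{DGMM94}. A state is a pair $s=(x,z)\in\bS=\bX\times\bZ$, where the predetermined variables $x$ lie in a subset $\bX$ of a Euclidean space. Current prices and choices are $y\in\bY\subset\Rea^Y$. If the next shock is $z'$, the next endogenous state is $T_{z'}(x,y,z)\in\bX$. The forecast of variable $k=1,\ldots,Y$ is
$$ P_k(x,z)=\alpha_{kz}\cdot\psi_k(x),\qquad \alpha_{kz}\in\bA_{kz}\subset\Rea^D, $$
where $\psi_k:\bX\to\Rea^D$ is a vector of basis functions. Nothing below changes if $D$ depends on $k$. We write $\alpha\in\bA=\prod_{k,z}\bA_{kz}$. The set $\bN_\alpha(s)\subset\bY$ contains the temporary equilibria at $s$, that is, the values of $y$ at which markets clear and agents optimize, given the forecasts $\alpha$.

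We call a point $(s,y)=(x,z,y)$ an \emph{outcome}. For a compact set of outcomes $\bK$, define the sets of current and of subsequent states,
\begin{align*}
\bS(\bK)&=\{(x,z):(x,z,y)\in\bK\mbox{ for some }y\},\\
\bT(\bK)&=\{(T_{z'}(x,y,z),z'):(x,z,y)\in\bK,\ \pi(z'|z)>0\}.
\end{align*}
If shock $z$ occurs in $\bK$, the maximal error of the coefficients $\gamma\in\Rea^D$ is
$$ L_{kz}(\gamma,\bK)=\max\{|y_k-\gamma\cdot\psi_k(x)|:(x,z,y)\in\bK\}. $$
To cover the setting of KS as well, we allow for a closed and possibly empty \emph{entry set} $\bS_0\subset\bS$ of states that agents take into account whether or not the economy leads to them.

\begin{definition}
\label{def:usje}
A USJE with entry set $\bS_0$ consists of coefficients $\alpha^*\in\bA$ and a compact set $\bK\subset\bS\times\bY$, in which every shock occurs, such that:
\begin{enumerate}
\item $y\in\bN_{\alpha^*}(s)$ for all $(s,y)\in\bK$;
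\item $\bS(\bK)=\bS_0\cup\bT(\bK)$;
\item $\alpha^*_{kz}\in\arg\min_{\gamma\in\bA_{kz}}L_{kz}(\gamma,\bK)$ for all $k$ and $z$.
\end{enumerate}
If $\bS_0=\emptyset$, we call $(\alpha^*,\bK)$ a USJE with stationary support.
\end{definition}

The inclusion $\bT(\bK)\subset\bS(\bK)$ says that the economy can stay in $\bK$, and it is also required by KS.\footnote{KS include successors of probability zero. Theorem~\ref{thm:main} holds under that convention too, since its proof uses only that every shock has a predecessor.} The new requirement is the reverse inclusion. With stationary support, every state in $\bS(\bK)$ follows from an outcome in $\bK$, so every point of $\bK$ lies on an equilibrium path in $\bK$ with an infinite past. As with the reference points of KS, several values of $y$ may be attached to one state.

To explain the name, define an \emph{equilibrium process} for $\alpha$ as a stochastic process $(x_t,z_t,y_t)_{t\ge0}$ such that $y_t\in\bN_\alpha(x_t,z_t)$, the shock $z_{t+1}$ has distribution $\pi(\cdot|z_t)$ given the history up to $t$, and $x_{t+1}=T_{z_{t+1}}(x_t,y_t,z_t)$. The choice among multiple temporary equilibria may be random and may depend on the history. Let $\bK_t$ be the support of the distribution of $(x_t,z_t,y_t)$. If $\bX$ and $\bY$ are compact and $T$ is continuous, then
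\begin{equation}
\label{eq:supp}
\bS(\bK_{t+1})=\bT(\bK_t).
\end{equation}
Hence $\bS(\bK)=\bT(\bK)$ is necessary for $\bK_t=\bK$ to hold at all dates. Corollary~\ref{cor:path} gives the converse.

\subsection{Assumptions}

The first assumption concerns the admissible forecasts.

\begin{assumption}
\label{ass:fore}
For all $k$ and $z$, the function $\psi_k$ is continuous and the set $\bA_{kz}$ is nonempty, closed and convex. Moreover, either $\bA_{kz}$ is bounded, or the components of $\psi_k$ are linearly independent on $\{x:(x,z)\in\bS_0\}$.
\end{assumption}

Compact classes of forecasts, as in \citet{KS25}, therefore permit any entry set, including the empty one. For the unrestricted span of $D$ linearly independent functions, it suffices that the entry set contain $D$ suitable states for each variable and shock.

The second assumption concerns a single period, with forecasts held fixed.

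\begin{assumption}
\label{ass:kak}
\mbox{}
\begin{enumerate}
\item The sets $\bX$ and $\bY$ are nonempty, compact and convex, and $T$ is continuous.
\item There is a correspondence $\bPhi:\bA\times\bS\times\bY\rightrightarrows\bY$ with closed graph and nonempty convex values such that $y\in\bPhi(\alpha,s,y)$ implies $y\in\bN_\alpha(s)$.
\end{enumerate}
\end{assumption}

Part 2 says that the existence of a temporary equilibrium can be proved with Kakutani's theorem. The set $\bN_\alpha(s)$ need not be convex, and $\bN$ need not have a continuous selection.

\subsection{Existence}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Under Assumptions~\ref{ass:fore} and~\ref{ass:kak}, there exists a USJE $(\alpha^*,\bK)$ with entry set $\bS_0$. In particular, if $\bA$ is compact, there exists a USJE with stationary support.

Moreover, for all $k$ and $z$ there is a set $\bK_{kz}\subset\bK$ of at most $D+1$ reference points with shock $z$ such that
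\begin{equation}
\label{eq:ref}
\min_{\gamma\in\bA_{kz}}L_{kz}(\gamma,\bK_{kz})=L_{kz}(\alpha^*_{kz},\bK_{kz})=L_{kz}(\alpha^*_{kz},\bK).
\end{equation}
\end{theorem}

The reference points $\bigcup_k\bK_{kz}$, the set $\widehat\bS=\bS(\bK)$ and any selection $y(s)$ from $\bK$ form a USJE in the sense of KS. The case $\bS_0=\bS$ and $\bA_{kz}=\Rea^D$ gives the conclusion of their Theorem~1, once redundant basis functions are deleted. The case $\bS_0=\emptyset$ gives optimality for the realized variables:

\begin{corollary}
\label{cor:path}
Let $(\alpha^*,\bK)$ be a USJE with stationary support, as given by Theorem~\ref{thm:main}. There is an equilibrium process for $\alpha^*$ that is a time-homogeneous Markov chain, has $\bK_t=\bK$ for all $t$, and gives each reference point positive probability at each date. Hence, for all $t$, $k$ and $z$,
$$ \alpha^*_{kz}\in\arg\min_{\gamma\in\bA_{kz}}\ \operatorname*{ess\,sup}_{\{z_t=z\}}\,|y_{t,k}-\gamma\cdot\psi_k(x_t)|. $$
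\end{corollary}

The proof has three parts. We first approximate the temporary equilibria by a finite-valued correspondence whose values can be counted modulo two. We then extend this count from states to finite sets of states. Finally, we solve a finite-dimensional fixed-point problem and pass to the limit.

We give $\bZ$ the discrete metric and $\bS$ and $\bS\times\bY$ the maximum metric. The open ball with center $v$ and radius $\delta$ is $B_\delta(v)$. For a compact metric space $\bB$, let $\mathcal K(\bB)$ be the space of its nonempty compact subsets with the Hausdorff distance $d_H$. This space is compact. The subspace of nonempty finite sets is $\mathcal F(\bB)$.

\subsubsection{Odd correspondences}

The following notion is that of a weighted map \citep{Darbo58} with weights in the field $\Ztwo=\{0,1\}$ and total weight one. Points of weight zero are allowed.

\begin{definition}
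\label{def:odd}
A finite-valued correspondence $\bF:\bB\rightrightarrows\bV$ between metric spaces is \emph{odd} if there are weights $\omega(b,v)\in\Ztwo$, $v\in\bF(b)$, with $\sum_{v\in\bF(b)}\omega(b,v)=1$ and the following property. For every $b$ and every sufficiently small $\delta>0$, all $b'$ in some neighborhood of $b$ satisfy
\begin{equation}
\label{eq:odd}
\bF(b')\subset\bigcup_{v\in\bF(b)}B_\delta(v),\qquad
\sum_{v'\in\bF(b')\cap B_\delta(v)}\omega(b',v')=\omega(b,v)\ \mbox{ for all }v\in\bF(b).
\end{equation}
\end{definition}

If $\bF$ is odd and $g$ is continuous, then $\bF\circ g$ is odd. The next lemma is a form of the fixed-point theorem of \citet{Darbo61}; see also \citet{Jerrard75}. We include a proof by the standard transfer argument.

\begin{lemma}
\label{lem:darbo}
Let $\bC$ be homeomorphic to a nonempty compact convex subset of a Euclidean space. If $\bF:\bC\rightrightarrows\bV$ is odd and $h:\bV\to\bC$ is continuous, there are $c\in\bC$ and $v\in\bF(c)$ with $h(v)=c$.
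\end{lemma}

\begin{proof}
After adding two dummy coordinates, we can take $\bC$ to be the unit ball in $\Rea^m$, $m\ge2$. By \eqref{eq:odd}, the graph $\Gamma$ of $\bF$ is compact. Its projection $p:\Gamma\to\bC$ has finite fibers. Let $\bC'$ be either $\bC$ or $\partial\bC$. We use sheaf cohomology, which agrees with \v{C}ech cohomology on compact metric spaces. For a continuous map with finite fibers between such spaces, the natural map
$$ H^*(\bC';p_*\Ztwo)\to H^*(p^{-1}\bC';\Ztwo) $$
is an isomorphism \citep[Section II.11]{Bredon97}.

A section of $p_*\Ztwo$ over an open set $U\subset\bC'$ is a locally constant function $\phi:p^{-1}U\to\Ztwo$. By \eqref{eq:odd}, the function $c\mapsto\sum_{v\in\bF(c)}\omega(c,v)\phi(c,v)$ is locally constant on $U$. This defines a sheaf homomorphism $p_*\Ztwo\to\Ztwo$. It is a left inverse of the canonical map $\Ztwo\to p_*\Ztwo$, since the weights sum to one. We obtain homomorphisms $\tau:H^*(p^{-1}\bC';\Ztwo)\to H^*(\bC';\Ztwo)$ that satisfy $\tau p^*=\mathrm{id}$ and commute with restriction from $\bC$ to $\partial\bC$.

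If the lemma fails, $g(c,v)=(c-h(v))/\|c-h(v)\|$ maps $\Gamma$ continuously to $\partial\bC$. For $c\in\partial\bC$ we have $c\cdot g(c,v)>0$, so $g$ and $p$ are homotopic on $p^{-1}\partial\bC$. Let $u$ be the nonzero element of $H^{m-1}(\partial\bC;\Ztwo)$. Then $u=\tau p^*u$ is the restriction of $\tau g^*u\in H^{m-1}(\bC;\Ztwo)=0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:approx}
Suppose that Assumption~\ref{ass:kak} holds and $\bA$ is compact. For every $\epsilon>0$ there is an odd correspondence $\bF:\bA\times\bS\rightrightarrows\bY$ such that, whenever $y\in\bF(\alpha,s)$, the point $(\alpha,s,y,y)$ is within $\epsilon$ of the graph of $\bPhi$.
\end{lemma}

\begin{proof}
The claim is trivial if $\bY$ is a point. Otherwise, choose coordinates in the affine hull of $\bY$ so that $\bY\subset\Rea^m$ has $0$ in its interior. Regard $\bB=\bA\times\bS$ as a compact subset of a Euclidean space.

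By the von Neumann--Cellina approximation theorem (\citealp{Cellina69}; \citealp[Chapter 13]{Border85}), every neighborhood of the graph of $\bPhi$ contains the graph of a continuous function $\phi:\bB\times\bY\to\bY$. After multiplying by a number slightly below one, we have such a function with values in the interior of $\bY$ and with graph within $\epsilon/2$ of that of $\bPhi$. The homotopy $y-\lambda\phi(b,y)$, $0\le\lambda\le1$, has no zero on $\partial\bY$. So $y\mapsto y-\phi(b,y)$ has Brouwer degree one on $\bY$. Choose $0<\eta<\epsilon/2$ below the minimum of $\|y-\phi(b,y)\|$ on $\bB\times\partial\bY$.

By the Stone--Weierstrass theorem, there is a polynomial map $g(b,y)$ within $\eta/2$ of $y-\phi(b,y)$ on $\bB\times\bY$. Take an integer $d\ge1$ larger than the degree of $g$, and put
$$ G_i(b,y)=g_i(b,y)+\kappa y_i^d,\qquad i=1,\ldots,m, $$
with $\kappa>0$ so small that $G$ is within $\eta$ of $y-\phi(b,y)$. Let $\bF(b)=\{y\in\bY:G(b,y)=0\}$. These zeros are interior, they have the required approximation property, and $G(b,\cdot)$ has degree one.

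The set $\bF(b)$ is finite for every $b$. Indeed, on this set each $y_i^d$ equals a polynomial of lower total degree. By induction on the degree, every polynomial in $y$ agrees on $\bF(b)$ with a linear combination of the $d^m$ monomials whose exponents are all below $d$. Polynomials interpolate arbitrary data on finite sets, so $|\bF(b)|\le d^m$.

Let $\omega(b,y)$ be the local degree of $G(b,\cdot)$ at $y$, reduced modulo two. These weights sum to one. Take disjoint small balls in $\bY$ around the points of $\bF(b)$. Outside these balls, $G(b',\cdot)$ is bounded away from zero on $\bY$ for $b'$ near $b$. Homotopy invariance and additivity of the degree on each ball now give \eqref{eq:odd}.
\end{proof}

\subsubsection{Finite sets of states}

The next lemma is the key step. It is the reason for counting modulo two.

\begin{lemma}
\label{lem:parity}
If $\bF:\bA\times\bS\rightrightarrows\bY$ is odd, then so is the correspondence $\widehat\bF:\bA\times\mathcal F(\bS)\rightrightarrows\mathcal K(\bS\times\bY)$ given by
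$$ \widehat\bF(\alpha,\bE)=\{\bK:\ \bS(\bK)=\bE,\ y\in\bF(\alpha,s)\mbox{ for all }(s,y)\in\bK\}. $$
\end{lemma}

\begin{proof}
The values of $\widehat\bF$ are finite. If $\bK\in\widehat\bF(\alpha,\bE)$ is the graph of a function $y(\cdot)$ on $\bE$, give it the weight
$$ \widehat\omega(\alpha,\bE,\bK)=\prod_{s\in\bE}\omega(\alpha,s,y(s)). $$
Give all other $\bK$ weight zero. The total weight is $\prod_{s\in\bE}\sum_{y}\omega(\alpha,s,y)=1$.

Fix $(\alpha,\bE)$ and let $\Gamma=\{(s,y):s\in\bE,\ y\in\bF(\alpha,s)\}$. Let $\delta$ be small enough for Definition~\ref{def:odd} to apply at each $(\alpha,s)$, $s\in\bE$, and so small that distinct points of $\bE$, and distinct points of $\Gamma$, are more than $2\delta$ apart. If $(\alpha',\bE')$ is close enough to $(\alpha,\bE)$, then $\bE'$ is the disjoint union of the nonempty clusters $\bE'_s=\bE'\cap B_\delta(s)$, $s\in\bE$, and \eqref{eq:odd} holds for $b=(\alpha,s)$ and $b'=(\alpha',s')$ whenever $s'\in\bE'_s$.

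Each $(s',y')$ with $s'\in\bE'$ and $y'\in\bF(\alpha',s')$ is then at distance less than $\delta$ from exactly one point of $\Gamma$, which we call its rounding. Rounding all points of a set $\bK'\in\widehat\bF(\alpha',\bE')$ gives a set $\bK\in\widehat\bF(\alpha,\bE)$, and this is the only element of $\widehat\bF(\alpha,\bE)$ with $d_H(\bK,\bK')<\delta$. This proves the first part of \eqref{eq:odd} for $\widehat\bF$.

For the second part, fix $\bK\in\widehat\bF(\alpha,\bE)$ and write $\bK(s)=\{y:(s,y)\in\bK\}$. We add up the weights of all $\bK'$ that round to $\bK$. Only graphs of functions on $\bE'$ contribute. Rounding such a function gives a map $\sigma_s:\bE'_s\to\bF(\alpha,s)$ for each $s$, and the graph rounds to $\bK$ if and only if each $\sigma_s$ has image $\bK(s)$. Summing first over the functions with given $(\sigma_s)_{s\in\bE}$, and using \eqref{eq:odd} for $\bF$, we find that the total weight is
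\begin{equation}
\label{eq:count}
\prod_{s\in\bE}\ \sum_{\substack{\sigma:\bE'_s\to\bK(s)\\ \text{onto}}}\ \prod_{s'\in\bE'_s}\omega(\alpha,s,\sigma(s'))
=\prod_{s\in\bE}\Big(n_s\prod_{y\in\bK(s)}\omega(\alpha,s,y)\Big).
\end{equation}
Here $n_s$ is the number of surjections from $\bE'_s$ onto $\bK(s)$, and the equality uses $\omega^2=\omega$ in $\Ztwo$. If $|\bK(s)|=1$, then $n_s=1$. If $|\bK(s)|\ge2$, exchanging two fixed elements of $\bK(s)$ pairs off the surjections, so $n_s$ is even. Therefore \eqref{eq:count} equals $\widehat\omega(\alpha,\bE,\bK)$.
\end{proof}

To apply Lemma~\ref{lem:darbo}, we must describe sets of states by finitely many parameters. Rounding to a grid is not continuous, so it cannot be used. Continuous approximation of compact sets by finite ones is familiar in topology (see \citealp{CN85}). We give an explicit construction of the form that we need.

\begin{lemma}
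\label{lem:code}
Let $\bX$ be nonempty, compact and convex, and let $\epsilon>0$. There are a space $\bW$ homeomorphic to a simplex and continuous maps $Q:\mathcal K(\bX)\to\bW$ and $R:\bW\to\mathcal F(\bX)$ such that $d_H(R(Q(\bE)),\bE)\le10\epsilon$ for all $\bE\in\mathcal K(\bX)$.
\end{lemma}

\begin{proof}
Choose $x^1,\ldots,x^N\in\bX$ so that every point of $\bX$ is within $\epsilon$ of one of them. Let $\bW=\{w\in[-1,1]^N:\max_iw_i=1\}$. The map $\lambda\mapsto(2\lambda_i/\max_j\lambda_j-1)_i$ is a homeomorphism from the unit simplex onto $\bW$. Define
\begin{equation}
\label{eq:r}
r(w)=\max_i\ \frac{1+w_i}{\max_l\,\{w_l/(\epsilon+\|x^i-x^l\|)\}}.
\end{equation}
The denominators are positive, so $r$ is positive and continuous. For $w_l\ge0$, let $p_{li}(w)$ be the point on the segment from $x^l$ to $x^i$ whose distance from $x^l$ is $\min\{w_lr(w),\|x^i-x^l\|\}$. Put
$$ R(w)=\{p_{li}(w):\ w_l\ge0,\ i=1,\ldots,N\}. $$

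Each $p_{li}$ is continuous on the closed set $\{w_l\ge0\}$, so $R$ is upper hemi-continuous. An index $i$ with $w_i=0$ contributes only the point $p_{ij}(w)=x^i$. For such an $i$, let $l$ attain the maximum in the $i$-th denominator of \eqref{eq:r}. Then $w_l>0$ and $w_lr(w)\ge\|x^i-x^l\|$, so $x^i=p_{li}(w)$. Every point of $R(w)$ is thus of the form $p_{li}(w)$ with $w_l>0$. Since this is an open condition, $R$ is also lower hemi-continuous, and hence continuous for $d_H$.

Let $Q(\bE)_i$ be the projection of $3-2\,\mathrm{dist}(x^i,\bE)/\epsilon$ onto $[-1,1]$. This is continuous in $\bE$. Write $w=Q(\bE)$. Each point of $\bE$ is within $\epsilon$ of some $x^l$, and then $w_l=1$ and $x^l=p_{ll}(w)\in R(w)$. In particular, $w\in\bW$. If $w_i>-1$, then $x^i$ is within $2\epsilon$ of $\bE$, and hence within $3\epsilon$ of some $x^l$ with $w_l=1$. It follows that $r(w)\le8\epsilon$, and so each point of $R(w)$ is within $10\epsilon$ of $\bE$.
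\end{proof}

\subsubsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:path}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to compact $\bA$.} Suppose that $\bA_{kz}$ is unbounded. By Assumption~\ref{ass:fore}, $\|\gamma\|_0=\max\{|\gamma\cdot\psi_k(x)|:(x,z)\in\bS_0\}$ is a norm. Fix $\gamma^0\in\bA_{kz}$, and let $\bar y=\max_{\bY}|y_k|$ and $\bar p=\max_{\bX}|\gamma^0\cdot\psi_k|$. Whenever $\bS_0\subset\bS(\bK)$,
$$ L_{kz}(\gamma,\bK)\ge\|\gamma\|_0-\bar y,\qquad L_{kz}(\gamma^0,\bK)\le\bar y+\bar p. $$
So a minimizer over the compact convex set $\{\gamma\in\bA_{kz}:\|\gamma\|_0\le2\bar y+\bar p\}$ is a minimizer over $\bA_{kz}$. In Steps 2 and 3 we can therefore take $\bA$ to be compact.

\emph{Step 2: an approximate equilibrium.} Let $\bV\subset\mathcal K(\bS\times\bY)$ consist of the sets in which every shock occurs. It is closed, hence compact. For $\bK\in\bV$, the sets
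$$ \bE_z(\bK)=\{x:(x,z)\in\bS_0\cup\bT(\bK)\},\qquad z\in\bZ, $$
are nonempty, because every shock has a predecessor. The part of $\bK$ with a given shock depends continuously on $\bK\in\bV$, and continuous images and finite unions are continuous for $d_H$. Hence $\bS(\bK)$, $\bT(\bK)$ and $\bE_z(\bK)$ are continuous in $\bK$, and $L_{kz}$ is continuous in $(\gamma,\bK)$.

Fix an integer $n\ge1$. Take $\bF$ from Lemma~\ref{lem:approx} and $\bW,Q,R$ from Lemma~\ref{lem:code}, both with $\epsilon=1/n$. Since $L_{kz}$ is convex in $\gamma$, the problem
\begin{equation}
\label{eq:reg}
\min_{\alpha\in\bA}\ \sum_{k,z}L_{kz}(\alpha_{kz},\bK)+\frac1n\|\alpha\|^2
\end{equation}
has a unique solution $a_n(\bK)$, which is continuous in $\bK$ by the maximum theorem. On $\bC=\bA\times\bW^{\bZ}$, consider the correspondence
$$ (\alpha,(w^z)_{z\in\bZ})\ \mapsto\ \widehat\bF\Big(\alpha,\ \bigcup_{z\in\bZ}R(w^z)\times\{z\}\Big)\subset\bV. $$
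It is odd by Lemma~\ref{lem:parity} and the continuity of $R$. Apply Lemma~\ref{lem:darbo} with
$$ h(\bK)=\big(a_n(\bK),(Q(\bE_z(\bK)))_{z\in\bZ}\big). $$
This gives $\alpha^n\in\bA$ and a finite set $\bK^n\in\bV$ such that:
\begin{enumerate}
\item[(i)] for each $(s,y)\in\bK^n$, the point $(\alpha^n,s,y,y)$ is within $1/n$ of the graph of $\bPhi$;
\item[(ii)] $d_H(\bS(\bK^n),\bS_0\cup\bT(\bK^n))\le10/n$;
\item[(iii)] $\alpha^n$ solves \eqref{eq:reg} for $\bK=\bK^n$.
\end{enumerate}

\emph{Step 3: the limit.} Along a subsequence, $(\alpha^n,\bK^n)$ converges to some $(\alpha^*,\bK)\in\bA\times\bV$. Every $(s,y)\in\bK$ is a limit of points of $\bK^n$. By (i) and the closed graph of $\bPhi$, it satisfies $y\in\bPhi(\alpha^*,s,y)$, and so $y\in\bN_{\alpha^*}(s)$. By (ii), $\bS(\bK)=\bS_0\cup\bT(\bK)$. By (iii), $\alpha^*$ minimizes $\sum_{k,z}L_{kz}(\alpha_{kz},\bK)$ over the product set $\bA$, and so it minimizes each term. All parts of Definition~\ref{def:usje} hold.

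\emph{Step 4: reference points.} This is the classical reduction to $D+1$ points, which KS also use. Fix $k,z$, let $\ell=L_{kz}(\alpha^*_{kz},\bK)$, and let $U$ be the set of $\gamma$ in the original set $\bA_{kz}$ with $\|\gamma-\alpha^*_{kz}\|\le1$. For each $n$, the compact convex sets
$$ \{\gamma\in U:|y_k-\gamma\cdot\psi_k(x)|\le\ell-1/n\},\qquad (x,z,y)\in\bK, $$
have no common point. By Helly's theorem, some $D+1$ of them, possibly with repetitions, have no common point. A subsequence of the corresponding $(D+1)$-tuples of outcomes converges. Let $\bK_{kz}\subset\bK$ consist of the entries of the limit. Then $L_{kz}(\gamma,\bK_{kz})\ge\ell\ge L_{kz}(\alpha^*_{kz},\bK_{kz})$ for all $\gamma\in U$. A local minimum of a convex function is global, and \eqref{eq:ref} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Start with a countable dense subset of $\bK$ that contains the reference points. For each of its points $(x,z,y)$, add an outcome in $\bK$ from which the state $(x,z)$ follows with positive probability. For each $z'$ with $\pi(z'|z)>0$, also add an outcome in $\bK$ with state $(T_{z'}(x,y,z),z')$. Both are possible because $\bS(\bK)=\bT(\bK)$. Repeating this countably many times gives a countable dense set $\bK'\subset\bK$ with $\bS(\bK')=\bT(\bK')$.

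Let $\nu$ be a probability distribution on $\bK'$ with positive mass at every point. Draw $(s_0,y_0)$ from $\nu$. At later dates, obtain $s_t$ from $\pi$ and $T$, and draw $y_t$ from $\nu(\cdot|s_t)$. This Markov chain stays in $\bK'$. Each point of $\bK'$ has a predecessor in $\bK'$, so by induction it has positive probability at each date. Therefore $\bK_t=\bK$, and the essential supremum in the statement equals $L_{kz}(\gamma,\bK)$.
\end{proof}

\subsection{The role of the assumptions}

Two examples show why our assumptions differ from those of KS. In both, there is one shock, $\bX=[0,1]$, $\bY=[0,1]^2$, $T(x,y)=y_2$ and $D=1$.

First, Assumption~\ref{ass:kak}.2 cannot be replaced by Assumption 2 of KS, which requires a closed graph of $\bN$ and uniformly bounded solutions on all finite grids. Let forecasts be constants, in $[0,1]$ or in $\Rea$, and let
$$ \bN_\alpha(x)=\{(x,y_2):\ y_2\in\{0,1\},\ (y_2-\tfrac12)(\alpha_1-\tfrac13)\le0\}. $$
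The graph is closed. On any finite grid, one obtains a solution by taking $\alpha_1$ to be the midpoint between the extreme grid points, $y_2$ to be an admissible constant, and $\alpha_2=y_2$. A stationary support, however, must have $\bS(\bK)\subset\{0,1\}$. If $\bS(\bK)=\{0\}$, then $\alpha_1=0$, which rules out $y_2=0$. If $1\in\bS(\bK)$, then $\alpha_1\ge1/2$, which rules out $y_2=1$. Either case contradicts $\bS(\bK)=\bT(\bK)$.

Second, the last condition in Assumption~\ref{ass:fore} cannot be dropped. Let $\psi_k(x)=x$ and $\bA=\Rea^2$. Let $\bPhi(\alpha,x,y)$ be the single point whose first coordinate is $1$ and whose second is the projection of $1-\alpha_1y_2$ onto $[0,1]$, and let $\bN_\alpha(x)$ be its set of fixed points. The unique temporary equilibrium has $y_2=1/(1+\max\{\alpha_1,0\})$. A stationary support has this value as its only state. The best coefficient for $y_1$ is then $1+\max\{\alpha_1,0\}$, which differs from $\alpha_1$.

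\section{An OLG economy}
\label{sec:olg}

We now turn to the exchange economy of KS. Agents live for $A\ge2$ periods and consume one good. At age $a$, an agent has endowment $e_a(z)$ and Bernoulli utility $u_a$, which includes discounting. There are $J$ assets with prices $q\in\Rea^J_+$, payoffs $f(q,z)$ and net supply $\bar\theta\in\{0,1\}^J$. An asset with $\bar\theta_j=1$ is a tree and pays $f_j(q,z)=q_j+d_j(z)$, where $d_j(z)\ge0$. Aggregate resources $e(z)$ are the sum of endowments and dividends, and $\bar e=\max_ze(z)$.

An agent of age $a<A$ chooses a portfolio $\theta_a\in\bTh_a\subset\Rea^J$, and $\theta_A=0$. The market-clearing portfolios form the set
$$ \bTh=\Big\{\vec\theta=(\theta_1,\ldots,\theta_{A-1}):\ \theta_a\in\bTh_a,\ \sum_{a<A}\theta_a=\bar\theta\Big\}. $$

\subsection{Temporary equilibrium}

The endogenous state $x\in\bX=\bTh$ lists the portfolios chosen in the previous period. Agents thus enter with $\theta^-_1=0$ and $\theta^-_{a+1}=x_a$. Current variables are $y=(q,\vec c,\vec\theta)$, and $T_{z'}(x,y,z)=\vec\theta$.

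Following the convention of KS, forecasts are truncated before agents use them. Fix $0<\underline c<\min_ze(z)$ and $\hat q>0$. Let $\hat P_{c_a}(x,z)$ be the projection of the consumption forecast onto $[\underline c,e(z)]$, and let $\hat P_q(x,z)$ be the projection of the price forecast onto $[0,\hat q]^J$. If $\bA$ is compact, $\hat q$ can be chosen so large that it never binds. The forecasted marginal utility of the assets is
$$ m_a=\sum_{z'}\pi(z'|z)\,u'_{a+1}\big(\hat P_{c_{a+1}}(\vec\theta,z')\big)\,f\big(\hat P_q(\vec\theta,z'),z'\big). $$
A temporary equilibrium is a triple $(q,\vec c,\vec\theta)$ with $\vec\theta\in\bTh$ and $c_A=e_A(z)+\theta^-_A\cdot f(q,z)$ such that, for each $a<A$ and with $m_a$ taken as given, $(c_a,\theta_a)$ solves
\begin{equation}
\label{eq:agent}
\max_{c\ge0,\ \theta\in\bTh_a}\ u_a(c)+m_a\cdot\theta\quad\mbox{s.t.}\quad c=e_a(z)+\theta_a^-\cdot f(q,z)-q\cdot\theta.
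\end{equation}

\subsection{Existence in OLG exchange economies}

\begin{assumption}
\label{ass:olg}
\mbox{}
\begin{enumerate}
\item Endowments are positive. Each $u_a$ is strictly increasing, concave and continuously differentiable on $(0,\infty)$, with $u_a'(c)\to\infty$ as $c\to0$.
\item For $a<A$, the set $\bTh_a$ is a closed convex cone that contains $\Rea^J_+$. The set $\bTh$ is compact.
\item The function $f$ is continuous, and $\theta\cdot f(q,z)\ge0$ for all $a<A$, $\theta\in\bTh_a$, $q\in\Rea^J_+$ and $z\in\bZ$.
\item Either all $\bTh_a$ are polyhedral, or there are $\tilde\theta_a\in\bTh_a$ with $\sum_{a<A}\tilde\theta_a\ll\bar\theta$.
\end{enumerate}
\end{assumption}

Parts 1--3 are contained in Assumption 3 of KS. Part 4 is a constraint qualification, and it holds for any finite system of linear short-sale and collateral constraints.\footnote{Some qualification is needed for temporary equilibrium prices to exist. Suppose that asset 1 is a tree, assets 2 and 3 are in zero net supply, and all agents face $\theta^1,\theta^2\ge0$ and $\theta^3\ge-\sqrt{\theta^1\theta^2}$. Market clearing forces $\theta^2=\theta^3=0$. Finite prices can support this only if every holder of the tree has the highest marginal valuation of asset 3.}

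\begin{theorem}
\label{thm:olg}
Under Assumptions~\ref{ass:fore} and~\ref{ass:olg}, the OLG economy has a USJE with entry set $\bS_0$. If $\bA$ is compact, it has a USJE with stationary support, and Corollary~\ref{cor:path} applies.
\end{theorem}

\begin{proof}
We verify Assumption~\ref{ass:kak} with $\bY=[0,\bar q]^J\times[0,\bar e]^A\times\bTh$ for a suitable $\bar q$. Part 1 is immediate. For $a<A$ define the marginal valuation $v_a=m_a/u_a'(c_a)\in\Rea^J_+$, with $v_a=0$ if $c_a=0$. The vector $v=(v_a)_{a<A}$ is continuous in $(\alpha,z,\vec c,\vec\theta)$. Because forecasts are truncated, it has a bound that depends neither on $\alpha$ nor on $\bar q$. Let $\bM(v)$ be the set of $(q,\vec\theta)\in\Rea^J\times\bTh$ with
\begin{equation}
\label{eq:dual}
(q-v_a)\cdot\theta\ge0\ \mbox{ for all }\theta\in\bTh_a,\ a<A,\qquad q\cdot\bar\theta=\sum_{a<A}v_a\cdot\theta_a.
\end{equation}
The correspondence $\bM$ has convex values and a closed graph, and \eqref{eq:dual} implies $q\ge v_a\ge0$. We claim that $\bM(v)$ contains a point whose prices are bounded uniformly in $v$. Let $\vec\theta$ maximize $\sum_av_a\cdot\theta_a$ on the nonempty compact set $\bTh$.

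If the cones are polyhedral, this is a linear program. Its dual minimizes $q\cdot\bar\theta$ subject to the inequalities in \eqref{eq:dual} for finitely many generators of the cones. The dual feasible set lies in $\Rea^J_+$, so the dual has an optimal vertex $q$, and $(q,\vec\theta)\in\bM(v)$ by duality. Every vertex is given by one of finitely many linear functions of $v$, which yields the bound.

In the other case of Assumption~\ref{ass:olg}.4, $\bar\theta$ is interior to $\sum_a\bTh_a$. The maximal value is concave and positively homogeneous as a function of the net supply, and it is finite at $\bar\theta$. It therefore has a supergradient $q$ at $\bar\theta$, and homogeneity gives \eqref{eq:dual}. The bound follows from $q\ge0$ and
$$ q\cdot\Big(\bar\theta-\sum_a\tilde\theta_a\Big)\le\sum_av_a\cdot(\theta_a-\tilde\theta_a). $$

Let $\bar q$ be such a bound. For $y=(q,\vec c,\vec\theta)\in\bY$, put $w_a=e_a(z)+\theta^-_a\cdot f(q,z)-q\cdot\theta_a$. Define $\bPhi(\alpha,s,y)$ as the set of $(q',\vec c\,',\vec\theta\,')\in\bY$ such that $(q',\vec\theta\,')\in\bM(v)$ and each $c_a'$ is the projection of $w_a$ onto $[0,\bar e]$. This correspondence has a closed graph and nonempty convex values.

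Consider a fixed point. The terms $(q-v_a)\cdot\theta_a$ are non-negative and sum to zero, so $q\cdot\theta_a=v_a\cdot\theta_a$ for all $a<A$. If $w_a\le0$ for some $a<A$, then $c_a=0$, hence $v_a=0$ and $q\cdot\theta_a=0$. This gives $w_a\ge e_a(z)>0$, a contradiction. Also $w_A>0$. Since $\sum_aw_a=e(z)\le\bar e$, we conclude that $c_a=w_a>0$ for all $a$. Finally, for any $(c,\theta)$ that is feasible in \eqref{eq:agent}, concavity and \eqref{eq:dual} give
$$ u_a(c)-u_a(c_a)+m_a\cdot(\theta-\theta_a)\le u_a'(c_a)\,(v_a-q)\cdot(\theta-\theta_a)\le0. $$
So the fixed point is a temporary equilibrium, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Non-existence on the ergodic set: an example}

The process in Corollary~\ref{cor:path} has a random initial state, and its distribution may change over time. We now show that neither feature can be removed.

Let $A=3$ and $u_a(c)=\beta^{a-1}\log c$. The only asset is a tree with dividend one, which cannot be sold short. There are five shocks, with the endowments and transitions of Table~\ref{tab:ex}. The chain is irreducible and aperiodic. All forecasts are constants that may depend on the shock. They range over $[0,32]$ or over $\Rea$, which makes no difference below. We take $\underline c=1/2$ and $\hat q=1$.

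\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Shock & $e_1$ & $e_2$ & $e_3$ & Next shock (equally likely)\\ \hline
0 & 1 & 10 & 10 & 0, 1, 3\\
1 & 1.2 & 1 & 1 & 0, 2\\
2 & 10.5 & 10 & 10 & 1\\
3 & 1.2 & 1 & 1 & 0, 4\\
4 & 10.5 & 10 & 10 & 3\\ \hline
\end{tabular}
\end{center}
\caption{Endowments and transitions.}
\label{tab:ex}
\end{table}

Say that $\alpha$ is \emph{$\delta$-optimal} on $\bK$ if $L_{kz}(\alpha_{kz},\bK)\le\min_\gamma L_{kz}(\gamma,\bK)+\delta$ for every shock $z$ and for each of the variables $k\in\{q,c_2,c_3\}$ that enter the agents' decisions.

\begin{theorem}
\label{thm:no}
There is a $\delta>0$ such that, for all $0<\beta\le\delta$, all forecasts $\alpha$ and every equilibrium process for $\alpha$, the following hold.
\begin{enumerate}
\item If the initial state is deterministic, $\alpha$ is not $\delta$-optimal on the closure of $\bigcup_t\bK_t$.
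\item If the distribution of $(s_t,y_t)$ does not depend on $t$, $\alpha$ is not $\delta$-optimal on its support.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in[0,1]$ be the share of the tree with which the middle-aged enter the period, and let $x'$ be the share bought by the young. Temporary equilibria are characterized by the budget constraints and by $q\ge v_a$, $a=1,2$, with equality for a buyer of the tree. Here
$$ v_a=\beta c_a\sum_{z'}\pi(z'|z)\frac{1+\hat P_q(z')}{\hat P_{c_{a+1}}(z')}. $$
Hence $x'=1$ if $v_1>v_2$, and $x'=0$ if $v_1<v_2$. Since $c_a\le\bar e=31.5$, we also have
\begin{equation}
\label{eq:small}
0\le q\le126\beta,\qquad |c_1-e_1|,\ |c_2-e_2-x|,\ |c_3-e_3-(1-x)|\ \le\ q.
\end{equation}
For small $\beta$, consumption is bounded away from zero, and the set of temporary equilibrium outcomes is compact.

Let $\bK$ be the set in part 1 or in part 2, and suppose that $\alpha$ is $\delta$-optimal on $\bK$. This set consists of temporary equilibria, and $\bT(\bK)\subset\bS(\bK)$ by \eqref{eq:supp}. By irreducibility, each set $\bX_z=\{x:(x,z)\in\bS(\bK)\}$ is nonempty. Let $\mu_z=(\min\bX_z+\max\bX_z)/2$.

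\emph{Step 1: the law of motion.} The maximal error of a constant forecast equals half the range of the data plus the distance of the forecast from the midpoint of that range. By \eqref{eq:small} and $\beta\le\delta$,
\begin{gather*}
\hat P_q(z)=O(\delta),\qquad \hat P_{c_2}(z)=e_2(z)+\mu_z+O(\delta),\\
\hat P_{c_3}(z)=e_3(z)+1-\mu_z+O(\delta),
\end{gather*}
where all implied constants are absolute. Define
$$ \rho_z=\frac{\sum_{z'}\pi(z'|z)/(e_2(z')+\mu_{z'})}{\sum_{z'}\pi(z'|z)/(e_3(z')+1-\mu_{z'})},\qquad \xi_z=e_1(z)\rho_z-e_2(z). $$
In every temporary equilibrium at $(x,z)$,
$$ \frac{v_1}{v_2}-1=\frac{\xi_z-x}{e_2(z)+x}+O(\delta). $$
We can therefore fix $\delta$, independently of $\alpha$ and $\bK$, so that
\begin{equation}
\label{eq:rule}
x'=1\ \mbox{ if }x\le\xi_z-0.05,\qquad x'=0\ \mbox{ if }x\ge\xi_z+0.05.
\end{equation}
The number $\rho_z$ is a weighted average of the ratios $(e_3(z')+1-\mu_{z'})/(e_2(z')+\mu_{z'})$ over the successors $z'$ of $z$. These ratios lie in $[10/11,11/10]$ for $z'\in\{0,2,4\}$ and in $[1/2,2]$ for $z'\in\{1,3\}$. Hence
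$$ \xi_0\le-8,\qquad 0.09\le\xi_1\le0.32,\qquad \xi_2=10.5\,\frac{2-\mu_1}{1+\mu_1}-10. $$

\emph{Step 2: $1\in\bX_1$.} By \eqref{eq:rule}, shock 0 always gives $x'=0$, so $0\in\bX_1$. Put $M=\max\bX_1$. Then $\mu_1=M/2\le1/2$, and so $\xi_2\ge1/2$. If $M\le1/2$, then $\xi_2\ge4.7$. Every outcome with shock 2 then leads to the state $(x,z)=(1,1)$, which contradicts $M\le1/2$. So $M>1/2$. By \eqref{eq:rule}, the state $(M,1)$ has the successor $(0,2)$, which has the successor $(1,1)$. Thus $M=1$, and consequently $\xi_2=1/2$.

\emph{Step 3: this state is not reached.} With $\xi_2=1/2$, rule \eqref{eq:rule} gives $x'=1$ at the state $(0,1)$ and $x'=0$ at the state $(1,2)$. The only way into the pair of shocks $\{1,2\}$ is from shock 0 to the state $(0,1)$. So, almost surely,
\begin{equation}
\label{eq:never}
z_t=1\ \mbox{ and }\ x_t\ne0\quad\Longrightarrow\quad z_0,\ldots,z_t\in\{1,2\}.
\end{equation}
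Steps 2 and 3 apply equally to the pair $\{3,4\}$.

In part 1, the initial shock lies outside one of the two pairs, say $\{1,2\}$. Then \eqref{eq:never} gives $\bX_1=\{0\}$. In part 2, the probability of the left side of \eqref{eq:never} does not depend on $t$, while that of the right side tends to zero. Again $\bX_1=\{0\}$. Both conclusions contradict Step 2.
\end{proof}

With coefficients in $[0,32]$, the same economy has a USJE with stationary support by Theorem~\ref{thm:olg}. Steps 1 and 2 apply to it and show that its support contains the cycle $(1,1)\to(0,2)\to(1,1)$. This regime can last for any number of periods, but once it ends it never returns. It is possible at every date and has long-run frequency zero. An agent who minimizes the maximal error has to take it into account.

The example also bears on computation. The algorithm of KS looks for reference states within a small distance $\eta$ of the realized states with the same shock. Suppose that a USJE in their sense has this property, where the realized states are those that follow one initial state with positive probability. For each shock and each of $q,c_2,c_3$, the realized values lie between the extreme reference values. By \eqref{eq:small}, each reference value is within $\eta+252\beta$ of a realized one. The forecasts are then $(\eta+252\beta)$-optimal on the realized outcomes. By Theorem~\ref{thm:no}, no such equilibrium exists when $\eta+252\beta\le\delta$.

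\section{Conclusion}
\label{sec:con}

For compact convex classes of forecasts, a USJE can be chosen so that forecasts are best uniform approximations to the realized variables at every date. This holds whenever temporary equilibria arise from a Kakutani fixed-point problem on compact convex sets, and it does not require them to be unique. In general, the set of realized outcomes cannot also be required to be the support of a stationary distribution, or to be generated by one initial state.

Our counterexample uses constant forecasts and a small discount factor. It rules out a general existence theorem on the ergodic set, but not existence in particular calibrations or with richer forecasts. Our existence proof does not provide a practical algorithm. It indicates that a generally valid method has to solve for the support together with the coefficients, since a simulated path can miss the outcomes that determine the forecasts.

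\end{document}
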